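\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Counting abelian varieties of prescribed order over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime power $q>2$, we prove an asymptotic formula for the number of isogeny classes of simple abelian varieties over $\FF_q$, of all dimensions, having exactly $m$ rational points. The logarithm of this number is asymptotic to $(\log m)^2/(4\log(q-1))$. We deduce this from an asymptotic formula in each large dimension $g$, which also holds over $\FF_2$ for $2^{g^{2/3}}\leq m\leq 2^g$. Almost all of the classes counted are geometrically simple and contain a principally polarized variety. The proof compares Weil polynomials with a random matrix ensemble, using flows which move the roots so as to change one integer coordinate at a time.
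\end{abstract}

\maketitle

\section{Introduction}

How many abelian varieties over $\FF_q$ have order $m$, that is, exactly $m$ rational points? The order is an isogeny invariant and is multiplicative in products, so the basic quantities are
\[
S_q(g,m)=\#\{\text{isogeny classes of simple abelian varieties over $\FF_q$ of dimension $g$ and order $m$}\}
\]
and $S_q(m)=\sum_g S_q(g,m)$.

Earlier work tells us when these numbers are nonzero and when they are finite. Howe--Kedlaya \cite{howe-kedlaya} realized every order over $\FF_2$, and van Bommel--Costa--Li--Poonen--Smith \cite{vanbommel} proved for each $q$ that $S_q(m)\geq 1$ once $m$ is large. Extending the case $m=1$ due to Madan--Pal \cite{madan-pal}, Kedlaya \cite{kedlaya} proved that $S_2(m)=\infty$ for all $m$. For $q>2$, the bounds of Kadets \cite{kadets} show that $S_q(m)$ is finite, and the problem of estimating it is raised in \cite[\S 1]{kedlaya}.

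The counting results that we know of leave the order unconstrained. DiPippo--Howe \cite{dipippo-howe} computed the volume
\[
V_g=q^{g(g+1)/4}\,\frac{2^g}{g!}\prod_{j=1}^g\Bigl(\frac{2j}{2j-1}\Bigr)^{g+1-j}
\]
of the space of real Weil polynomials of degree $2g$, and used it to count isogeny classes for fixed $g$ as $q\to\infty$. For fixed $q$, Lee \cite{lee} showed that there are $q^{(1+o(1))g^2/4}$ simple classes of dimension $g$. Smith \cite{smith} determined the possible limiting distributions of Frobenius eigenvalues, and Talebizadeh Sardari--Orloski \cite{sardari-orloski} gave lower bounds for the number of classes near such a distribution.

In this paper we determine $S_q(m)$ asymptotically. Put
\[
\Lambda=\log q,\qquad \beta=\log(q-1),\qquad \lambda=\Lambda-\beta .
\]
Given $g$ and $m$, define real numbers $s,t$ by
\[
m=q^g(1-1/q)^s,\qquad t=s/(2g+1).
\]
Our main term is
\begin{equation}\label{eq:main term}
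M(g,m)=\Theta(s,t)\,\frac{V_g}{m}\exp\Bigl(-\frac{\lambda s(s+1)}{4}-\frac{2g+1}{4}H(t)+F(t)\Bigr).
\end{equation}
Here $H$ and $F$ are the explicit analytic functions \eqref{eq:HF}, and $\Theta$ is a positive continuous theta function, of period $1$ in $s$ (Lemma~\ref{lem:theta}). We also need the $p$-adic density $\delta_q$ of the Honda--Tate condition, where $p$ is the characteristic of $\FF_q$. It is defined in \S\ref{sec:setup}, lies in $[1-1/p,1]$, and equals $1$ if $q=p$.

\begin{theorem}\label{thm:total}
Fix a prime power $q>2$, and put $g_0=\log m/\log(q-1)$. As $m\to\infty$,
\[
S_q(m)\sim\delta_q\sum_{|g-g_0|\leq\sqrt{g_0}}M(g,m).
\]
Consequently there are constants $C_q,c_q>0$ such that
\[
S_q(m)\asymp (q-1)^{g_0^2/4}\Bigl(\frac{C_q}{g_0}\Bigr)^{g_0/2}g_0^{-1/8}\exp\Bigl(\frac{\lambda\log^2(c_qg_0)}{4\beta\Lambda}\Bigr),
\]
and in particular
\[
\log S_q(m)=\frac{(\log m)^2}{4\log(q-1)}-\frac{\log m\,\log\log m}{2\log(q-1)}+O(\log m).
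\]
\end{theorem}

The denominator $\log(q-1)$ vanishes at $q=2$, in agreement with Kedlaya's theorem. We obtain Theorem~\ref{thm:total} from a count in a single dimension, which includes $\FF_2$.

\begin{theorem}\label{thm:dimension}
Fix a prime power $q$ and $c>0$. As $g\to\infty$, we have $S_q(g,m)\sim\delta_qM(g,m)$ uniformly for integers $m$ with
\[
c\,g^{\lambda/\Lambda}(q-1)^g\leq m\leq q^g\quad(q>2),\qquad\qquad 2^{g^{2/3}}\leq m\leq 2^g\quad(q=2).
\]
\end{theorem}

We can also describe a typical abelian variety of order $m$. Its dimension is close to $\log_{q-1}m$, although the center of the Weil interval suggests $\log_q m$.

\begin{theorem}\label{thm:typical}
Among the isogeny classes counted in Theorem~\ref{thm:total} or Theorem~\ref{thm:dimension}, the proportion which are geometrically simple and contain a principally polarized variety tends to $1$, and the proportion which are ordinary tends to $(1-1/p)/\delta_q$. For a uniformly random class in Theorem~\ref{thm:total}, the difference between the dimension and $g_0-\frac{\lambda}{\beta\Lambda}\log g_0$ is bounded in probability, and the distribution of the Frobenius angles converges in probability to
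\[
\frac{q-\sqrt q\cos\theta}{q+1-2\sqrt q\cos\theta}\,\frac{d\theta}{\pi}\qquad(0\leq\theta\leq\pi).
\]
\end{theorem}

By the Honda--Tate theorem, we must count lattice points in a hyperplane section of the space of real Weil polynomials. This region is not convex, its dimension is unbounded, and in some directions its mass is concentrated within a few lattice spacings. We begin with a rough upper bound (Lemma~\ref{lem:rough}), which adapts a duality argument of Smith \cite[\S 3]{smith} and allows us to discard polynomials with badly distributed roots. We then study the volume by the loop equations of Johansson \cite{johansson} (Lemma~\ref{lem:ensemble}).

To pass from volume to lattice points, we split the lattice in two. A sublattice of corank $O(g^{2/3})$ is so fine that rounding to it barely moves the roots (Lemma~\ref{lem:fine}). This is a coefficient adjustment argument in the manner of Robinson \cite{robinson} and \cite{vanbommel}. We treat the remaining coordinates one at a time, using flows on the roots which change one coordinate and preserve the earlier ones (Lemma~\ref{lem:fields}). These flows are modeled on the changes of variables used for random matrices in \cite{bfg,shcherbina}.

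The fields $\FF_3$ and $\FF_4$ need extra work, because each carries an elliptic curve of order $1$. The resultant of a Weil polynomial with that of this curve is an integer which is only of polynomial size in the dominant dimensions, and we must show that it is seldom bounded (Lemma~\ref{lem:value at 1}).

Several related questions remain outside the reach of our argument.
\begin{itemize}
\item Theorem~\ref{thm:dimension} does not cover $S_2(g,m)$ for fixed $m$. In that range $M(g,m)\to0$, so by \cite{kedlaya} the formula must fail. We do not know at which size of $m$ it starts to hold.
\item We obtain no rate of convergence and no uniformity in $q$.
\item Counting isomorphism classes would also require control of the sizes of the isogeny classes.
\end{itemize}

\section{Setup}\label{sec:setup}

We fix $q$ throughout. Implied constants may depend on $q$, as may the positive constant $c$, whose value can change from line to line. Put
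\[
r=q^{-1/2},\qquad I=[a,b]=[(\sqrt q-1)^2,(\sqrt q+1)^2],\qquad N=2g+1,\qquad Q=\tfrac14(\Lambda g^2-\lambda s^2).
\]
We parametrize $I$ by $y=q+1-x$, where $x=2\sqrt q\cos\theta$ and $0\leq\theta\leq\pi$. Then
\begin{equation}\label{eq:expansions}
\log y=\Lambda-2\sum_{n\geq1}\frac{r^n}{n}\cos n\theta,\qquad |y-y'|=\sqrt q\,|1-e^{i(\theta-\theta')}|\,|1-e^{i(\theta+\theta')}|.
\end{equation}
For $q>2$ we have $a>1/2$, and hence
\begin{equation}\label{eq:contraction}
\vartheta:=\max_{y\in I}|1-1/y|<1.
\end{equation}

Let $\Omega_g$ be the set of monic polynomials $h\in\RR[y]$ of degree $g$ whose roots $y_1\leq\dots\leq y_g$ all lie in $I$. We call $|h(0)|$ the \emph{order} of $h$. Lebesgue measure on the coefficients is $dh=\Delta(h)\,dy_1\cdots dy_g$, where $\Delta(h)=\prod_{i<j}|y_i-y_j|$, and $\Omega_g$ has volume $V_g$ \cite{dipippo-howe}.

To $h$ we attach $f(T)=\prod_i(T^2-x_iT+q)$, so that $f(1)=|h(0)|$. By the Honda--Tate theorem \cite{tate}, the irreducible integer polynomials in $\bigcup_g\Omega_g$ correspond bijectively to the simple isogeny classes over $\FF_q$. The class of $h$ has characteristic polynomial $f^j$ for some $j\geq1$, which we call the \emph{index} of $h$. If $\deg h\geq3$, then $f$ is irreducible, and the index is $1$ if and only if
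\begin{equation}\label{eq:HT}
v_p(f_1(0))\in v_p(q)\ZZ\quad\text{for every monic irreducible factor $f_1$ of $f$ over $\QQ_p$.}
\end{equation}
Suppose that $G\in\ZZ_p[[x]]$ is not divisible by $p$, and let $G_0$ be its distinguished polynomial, given by Weierstrass preparation. Call $G$ \emph{admissible} if $T^{\deg G_0}G_0(T+q/T)$ satisfies \eqref{eq:HT}. We define $\delta_q$ to be the Haar measure of the set of admissible series.

We next introduce coordinates. Put $P_n=\sum_i2\cos n\theta_i$, and define $e_1,e_2,\dots$ by
\[
\prod_i(1-x_iT+qT^2)=\prod_{n\geq1}(1-T^n)^{e_n}.
\]
Then $e_n$ is the sum over the roots $y_i$ of a polynomial of degree $n$ with leading coefficient $\pm1/n$. In particular it is defined for all monic $h$. For $n\leq g$, it equals $\pm$ the coefficient of $y^{g-n}$ in $h$ plus a polynomial in the higher coefficients, and $e_1,\dots,e_n$ are integers exactly when the coefficients of $y^{g-1},\dots,y^{g-n}$ are. We also put $e_0=\log(|h(0)|/m)$.

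The expected density of the angles is
\[
\rho(\theta)=\rho_t(\theta)=1+2t\sum_{n\geq1}r^n\cos n\theta,
\]
which is positive for $t$ in a neighborhood of $[0,1]$. We measure the deviation from it by the signed measure
\[
\nu=\sum_i(\delta_{\theta_i}+\delta_{-\theta_i})+\tfrac12(\delta_0+\delta_\pi)-N\rho\,\frac{d\theta}{2\pi}
\]
on $\RR/2\pi\ZZ$, which has mass zero, and by its Fourier coefficients $\xi_n=\int\cos n\theta\,d\nu$. Let $\epsilon_n$ be $1$ for $n$ even and $0$ for $n$ odd. Since $\sum r^{2n}/n=\lambda$, we have
\begin{equation}\label{eq:e from xi}
P_n=sr^n+\xi_n-\epsilon_n,\qquad \sum_{d\mid n}de_d=q^{n/2}P_n,\qquad e_0=\frac\lambda2-\sum_{n\geq1}\frac{r^n\xi_n}{n}.
\end{equation}
Write $\langle\cdot\rangle$ for the mean over the circle. Define $\mu_n=\mu_n(t)$ by $\rho'/\rho=2\sum_n\mu_n\sin n\theta$, and put
\begin{equation}\label{eq:HF}
H(t)=\langle\rho\log\rho\rangle,\qquad F(t)=\frac14\sum_{n\geq1}\frac{\mu_n^2}{n}+\frac1{16}\log\bigl(\rho(0)\rho(\pi)\bigr).
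\end{equation}

\begin{lemma}\label{lem:theta}
Let $\gamma_k$ be the joint density of the variables $e_0,\dots,e_k$ given by \eqref{eq:e from xi} when the $\xi_n$ are independent Gaussians of mean $\mu_n(t)$ and variance $2n$. Then
\[
\Theta(s,t):=\lim_{k\to\infty}\sum_{\mathbf j\in\ZZ^k}\gamma_k(0,\mathbf j)
\]
exists, is continuous and positive, and has period $1$ in $s$.
\end{lemma}
\begin{proof}
Conditioning on $e_0,\dots,e_{n-1}$ amounts to conditioning on $\xi_1,\dots,\xi_{n-1}$ and $\sum_{l\geq n}r^l\xi_l/l$. This leaves $\xi_n$ with variance at least $2n/(2q+1)$, and so leaves $e_n$ with variance $\gg q^n/n$. The sum over $\ZZ$ of the conditional density of $e_n$ therefore lies between two positive constants, and by Poisson summation it is $1+O(\exp(-cq^n/n))$, whatever the conditional mean. This gives locally uniform convergence to a positive limit. Replacing $s$ by $s+1$ adds $1$ to $e_1$ and fixes the other $e_n$.
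\end{proof}

The formula of Wallis gives $V_g/V_{g-1}=2q^{g/2}\sqrt{\pi/g}\,(1+1/(8g)+O(g^{-2}))$. Hence, for $t$ near $[0,1]$,
\begin{equation}\label{eq:log M}
\log M(g,m)=Q-\frac34\log m+\frac g2\log\frac{4\pi e}{g}-\frac18\log g-\frac N4H(t)+O(1).
\end{equation}

Finally, put $K=\lceil g^{2/3}\rceil$ and $L=g^{3/5}$, so that $L=o(K)$. We will count polynomials in two overlapping ranges:
\[
\text{(A)}\quad -L\leq s\leq g-K+L;\qquad\qquad\text{(B)}\quad q>2\ \text{ and }\ g-K-L\leq s\leq g+L.
\]
The \emph{critical case} is range (B) with $q\in\{3,4\}$; in this case $1\in I$. Our upper bounds will hold throughout (A) and (B), while our asymptotic formulas will require that
\begin{equation}\label{eq:condition}
s\leq g-\log_qg+O(1)\quad\text{if we are in the critical case.}
\end{equation}
The typical size of $h(z)$ near $I$ will be $U(z)=q^{(g-s)/2}|z|^{s/2}$, so we put $\|u\|=\max_I|u|/U$. For $\deg u\leq g$ and $s=O(g)$,
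\begin{equation}\label{eq:BW}
|u(z)|+g^{-2}|u'(z)|\ll\|u\|\,U(z)\qquad(\dist(z,I)\leq g^{-2}).
\end{equation}
This follows from the Bernstein--Walsh inequality for $u/y^{\lfloor s/2\rfloor}$ and Cauchy's estimate, because the Green functions of the complement of $I$ with poles at $0$ and $\infty$ are $O(\dist(z,I)^{1/2})$ near $I$.

\section{Rough bounds and the distribution of roots}

In the first two lemmas, $g\geq1$ and $s=O(g)$ are arbitrary; note that $s=O(g)$ whenever $\Omega_g$ contains a polynomial of order $m$. For $h\in\Omega_g$, put
\[
\cE(h)=\sum_{n\geq1}e^{-n/g}\frac{\xi_n^2}{n},\qquad \Delta^\sharp(h)=\prod_{i<j}(|y_i-y_j|+g^{-3}).
\]

\begin{lemma}\label{lem:energy}
We have $\log\Delta^\sharp(h)-se_0/2\leq Q-\cE(h)/4+O(g\log2g)$.
\end{lemma}
\begin{proof}
Put $\varrho=e^{-1/g}$. From $|1-\varrho e^{i\theta}|^2=(1-\varrho)^2+\varrho|1-e^{i\theta}|^2$ and \eqref{eq:expansions},
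\[
|y-y'|+g^{-3}\leq(1+O(1/g))\sqrt q\,|1-\varrho e^{i(\theta-\theta')}|\,|1-\varrho e^{i(\theta+\theta')}|.
\]
Taking logarithms and summing gives $\log\Delta^\sharp\leq\Lambda g^2/4-\sum\varrho^nP_n^2/(4n)+O(g\log 2g)$, where the error accounts for the diagonal terms. Now add $-se_0/2=(s/2)\sum r^nP_n/n-\lambda s^2/2$ and complete the square. Since $P_n=O(g)$, inserting $\varrho^n$ in the linear term costs $O(g)$, and the shifts by $\epsilon_n$ cost $O(g\log2g)$.
\end{proof}

\begin{lemma}\label{lem:rough}
For $R\geq0$, the number of squarefree integer polynomials $h\in\Omega_g$ of order $m$ with $\cE(h)\geq R$ is at most $\exp(Q-R/4+O(g\log2g))$.
\end{lemma}
\begin{proof}
We may assume $g\geq8$. Sort the polynomials into $e^{O(g\log g)}$ classes according to the integers $\lfloor g^6y_i\rfloor$. Fix a member $h_0$ of one class, with roots $y_i$. By Lemma~\ref{lem:energy}, it suffices to bound the size of the class by $e^{O(g\log g)}\Delta^\sharp(h_0)$.

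Put $w_i=y_i+ig^{-6}$ and $d_{ij}=|y_i-y_j|$. Consider the convex body of real polynomials $u$ of degree less than $g$ with
\[
|u(w_i)|\leq4g^2\prod_{j\neq i}(d_{ij}+2g^{-5})\qquad(1\leq i\leq g).
\]
It contains $h-h_0$ for each $h$ in the class. Its volume is at most $(8g^2)^g\Delta^\sharp(h_0)$, since
\[
(d_{ij}+2g^{-5})^2/|w_i-w_j|\leq d_{ij}+8g^{-4}.
\]

As $u$ runs over integer polynomials of degree less than $g$, the vectors $(u(y_i))_i$ form a lattice in $\RR^g$. Its nonzero vectors have length at least $1$, because $\sum u(y_i)^2\in\ZZ$. By Euler's formula, the dual lattice consists of the vectors $(u(y_i)/h_0'(y_i))_i$. The first minimum of a lattice times the last minimum of its dual is at most $g$ \cite{banaszczyk}. Hence there are $g$ independent integer polynomials $u=\sum_l u_lh_0/(y-y_l)$ with all $|u_l|\leq g$, and these lie in our body. A convex body whose lattice points affinely span $\RR^g$ has at most $g!\,\mathrm{vol}+g$ lattice points \cite{blichfeldt}, and has $g!\,\mathrm{vol}\geq1$. This gives the required bound.
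\end{proof}

From now on, $g$ is large and $-L\leq s\leq3g/2$. For a Lipschitz function $\varphi$ on the circle, put $\|\varphi\|_{1/2}^2=\sum|n||\hat\varphi(n)|^2$. Let $D(h)$ be the least number such that for all such $\varphi$,
\[
\Bigl|\int\varphi\,d\nu\Bigr|\leq D(h)\bigl(\sqrt g\,\|\varphi\|_{1/2}+\|\varphi'\|_\infty\bigr).
\]
Moving each angle by $O(1/g)$ changes $D(h)$ by $O(1)$. Smoothing $\varphi$ with the Poisson kernel of radius $e^{-1/(2g)}$ changes it by $O(\|\varphi'\|_\infty g^{-1}\log g)$, so by Cauchy--Schwarz,
\begin{equation}\label{eq:D and E}
D(h)\ll\sqrt{\cE(h)/g}+\log g.
\end{equation}

We extend the definitions of $\theta_i$, $\nu$, $\xi_n$ and $D$ to real monic polynomials whose roots $z_i$ lie within $g^{-4}$ of $I$, by replacing each root with its \emph{projection}, the nearest point of $I$. Such a polynomial is \emph{$\kappa$-regular} if $D(h)\leq\kappa g^{1/20}$. We say \emph{regular} when $\kappa>0$ is fixed but unspecified, and allow constants to depend on it.

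\begin{lemma}\label{lem:regular}
Let $h$ be regular.
\begin{enumerate}
\item[(a)] An arc of length $g^{-1/2}$ contains $O(g^{11/20})$ of the $\theta_i$. In particular, a disc of radius $g^{-1}$ contains $O(g^{11/20})$ roots.
\item[(b)] For fixed $A\geq3$ and $\dist(z,I)\leq g^{-4}$, we have $\prod_i(|z-z_i|+g^{-A})=U(z)e^{O(L)}$.
\item[(c)] A union of $O(K)$ subintervals of $I$ of total length $\gg1$ contains the projections of $\gg g$ roots.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $\varphi$ to be a tent function of width $O(g^{-1/2})$, for which $\|\varphi\|_{1/2}=O(1)$. For (c), take $0\leq\varphi\leq1$ supported on the corresponding set of angles, with $\langle\varphi\rangle\gg1$ and $\|\varphi'\|_\infty\ll K$. Then $\|\varphi\|_{1/2}^2\ll K$, so $\int\varphi\,d\nu=o(g)$.

For (b), let $\theta$ be the angle of the projection of $z$. Put $\varrho=1-g^{-1/2}$ and $\varphi(\theta')=\log|1-\varrho e^{i(\theta-\theta')}|$. By \eqref{eq:expansions},
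\[
\log(|z-z_i|+g^{-A})=\Lambda/2+\varphi(\theta_i)+\varphi(-\theta_i)+O\bigl(\min\{\log g,\ g^{-1/2}/|\theta-\theta_i|\}\bigr),
\]
and by (a) the errors sum to $O(L)$. We have $\|\varphi\|_{1/2}^2\ll\log g$ and $\|\varphi'\|_\infty\ll\sqrt g$, so $\int\varphi\,d\nu=O(L)$. Finally,
\[
g\Lambda/2+N\langle\varphi\rho\rangle=g\Lambda/2+s\log|1-\varrho re^{i\theta}|=\log U(z)+O(\sqrt g).\qedhere
\]
\end{proof}

\section{A random matrix ensemble}

In this section $m$ need not be an integer. Put
\[
d\Pi=e^{-se_0/2}\,dh,\qquad Z_g(s)=\int_{\Omega_g}|h(0)|^{-s/2}\,dh,\qquad Z=\Pi(\Omega_g)=m^{s/2}Z_g(s).
\]
Let $\PP$ be the probability measure $\Pi/Z$ on $\Omega_g$, with expectation $\EE$. For a smooth odd function $v$ on the circle, let $X_v=\sum_iv(\theta_i)\partial/\partial\theta_i$. Its flow preserves $\Omega_g$. Its divergence with respect to $\Pi$ therefore satisfies
\begin{equation}\label{eq:parts}
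\EE[X_v\Psi+\Psi\dv X_v]=0
\end{equation}
for smooth functions $\Psi$ of the angles.

\begin{lemma}
If $v=\sum v_n\sin n\theta$ and $\rho v=\sum\varphi_n\sin n\theta$, then
\begin{equation}\label{eq:loop}
4\dv X_v=N\sum_n\varphi_n(\xi_n-\mu_n)+\sum_nv_n\Bigl(\sum_{0<l<n}\xi_l\xi_{n-l}+n\xi_n-\tfrac32n\epsilon_n\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $v=\sin n\theta$. Put $\tilde P_l=P_l+\epsilon_l$, so that $\tilde P_0=N$. In the angles, $dh$ has density proportional to $\prod_{i<j}|\cos\theta_i-\cos\theta_j|\prod_i\sin\theta_i$. Summing the identity
\[
(\sin n\theta-\sin n\theta')\cot\frac{\theta-\theta'}2=\cos n\theta+\cos n\theta'+2\sum_{0<l<n}\cos(l\theta+(n-l)\theta')
\]
over $\theta,\theta'\in\{\pm\theta_i\}$, we find that four times the divergence with respect to $dh$ is
\[
2gP_n+\sum_{0<l<n}P_lP_{n-l}+nP_n+2\sum_i\sin n\theta_i\cot\theta_i
=N\tilde P_n+\sum_{0<l<n}\tilde P_l\tilde P_{n-l}+n\tilde P_n-\tfrac32n\epsilon_n.
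\]
The weight $e^{-se_0/2}$ adds $-s\sum_{k\geq1}r^k(\tilde P_{|n-k|}-\tilde P_{n+k})$. Now substitute $\tilde P_l=sr^l+\xi_l$ for $l\geq1$. Apart from the last sum in \eqref{eq:loop}, the terms which survive are
\[
N\xi_n+s\sum_{l\neq n}r^{|n-l|}\xi_l-s\sum_lr^{n+l}\xi_l=N\sum_l\varphi_l\xi_l
\qquad\text{and}\qquad nsr^n=-N\langle v\rho'\rangle=-N\sum_l\varphi_l\mu_l.\qedhere
\]
\end{proof}

Statements like the next lemma are well known; see \cite{johansson,borot-guionnet,llw}, whose methods we follow. We include a proof to obtain the explicit constants and the uniformity in $s$. Put $W_A=\sum_nn^{-A}|\xi_n|$ and $W=W_{18}$. Note that $W_3\ll g$ always, and that $W_3\ll g^{11/20}$ for regular $h$.

\begin{lemma}\label{lem:ensemble}
The following hold uniformly in $s$.
\begin{enumerate}
\item[(a)] For fixed $\kappa>0$, the probability that $h$ is not $\kappa$-regular is at most $\exp(-cg^{11/10})$.
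\item[(b)] For fixed $C$, we have $\EE e^{CW}=O(1)$.
\item[(c)] If $g\to\infty$ and $t$ converges, then the $\xi_n$ converge jointly in law to independent Gaussians of mean $\mu_n$ and variance $2n$.
\item[(d)] We have $\log Z_g(s)=\log V_g-\frac12sg\Lambda+\frac14\lambda s(s-1)-\frac14NH(t)+F(t)+o(1)$. Equivalently, $M(g,m)\sim\Theta(s,t)Z/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the $\theta_i$ are chosen independently with density $\rho/\pi$, then $\log\Delta-se_0/2$ has mean $Q+O(g)$ by \eqref{eq:expansions}. Jensen's inequality gives $\log Z\geq Q-O(g\log g)$. Now apply Lemma~\ref{lem:energy} and \eqref{eq:D and E}.

(b) Let $X^{(n)}=X_v$ for $v=\sin n\theta/\rho$, and put $\Gamma_n=(4/N)\dv X^{(n)}$. Here $v_k=O(e^{-c|k-n|})$, so for fixed $A\geq3$, equation \eqref{eq:loop} gives
\begin{equation}\label{eq:score}
\Gamma_n=\xi_n-\mu_n+O\bigl(n^{2A}(1+W_A^2)/g\bigr),\qquad X^{(n)}\Gamma_n=O(n^2g).
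\end{equation}
Taking $\Psi=e^{\tau\Gamma_n}$ in \eqref{eq:parts} gives $|\partial_\tau\log\EE e^{\tau\Gamma_n}|\ll n^2|\tau|$. By convexity, each exponential moment of $\Gamma=\sum n^{-3}|\Gamma_n|$ is then bounded. By \eqref{eq:score}, $W_{2A+2}\ll1+\Gamma+W_A^2/g$. For regular $h$, this gives first $W_8\ll\Gamma+g^{1/10}$ and then, since also $W_8\ll g$, that $W\ll1+\Gamma$. The remaining $h$ contribute $o(1)$ by (a).

(c) We have $X^{(n)}\xi_k=-\frac12kN\delta_{kn}+O_{k,n}(W)$. Let $\Psi$ be a smooth function of finitely many $\xi_k$ which is bounded along with its gradient. Then \eqref{eq:parts}, \eqref{eq:score} and (b) give
\[
\EE[(\xi_n-\mu_n)\Psi]=2n\,\EE[\partial\Psi/\partial\xi_n]+O(1/g).
\]
The laws are tight by (b), and the limiting identities characterize the stated Gaussian law. By (b), the convergence extends to linear and quadratic expressions in the $\xi_n$ with rapidly decreasing coefficients, and to their moments.

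(d) We have $Z_g(0)=V_g$, and by \eqref{eq:e from xi},
\[
\frac{d}{ds}\log Z_g(s)=-\frac{g\Lambda}2+\frac{s\lambda}2-\frac\lambda4+\frac12\sum_n\frac{r^n}n\EE\xi_n.
\]
Put $\varphi=\sum(r^n/n)\sin n\theta$, so that $\partial_t\rho=2\varphi'$, and take $v=\varphi/\rho$. Then $H'(t)=2\langle\varphi'\log\rho\rangle=-2\sum r^n\mu_n/n$. Taking expectations in \eqref{eq:loop} and using (c), we get
\[
N\sum_n\frac{r^n}n(\EE\xi_n-\mu_n)=-\sum_nv_n\Bigl(\sum_{0<l<n}\mu_l\mu_{n-l}+n\mu_n\Bigr)+\frac12\sum_nn\epsilon_nv_n+o(1).
\]
With $\mu=2\sum\mu_n\cos n\theta$, the two sums on the right are respectively
\[
\langle v(\mu\rho'/\rho-\mu')\rangle=\langle\varphi'\mu/\rho\rangle=-\sum_n\frac{\mu_n\partial_t\mu_n}{n},\qquad
\frac{v'(0)+v'(\pi)}2=\frac14\partial_t\log(\rho(0)\rho(\pi)).
\]
So the right side is $2F'(t)+o(1)$. Integrating with $ds=N\,dt$ gives (d).
\end{proof}

We also need two estimates at small scales.

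\begin{lemma}\label{lem:separation}
With probability $1-O(1/g)$, the points $a,y_1,\dots,y_g,b$ are at mutual distance at least $g^{-5}$.
\end{lemma}
\begin{proof}
Label the roots at random, and condition on all but one of them, say on the roots of $h_1$. The last root has density proportional to $|h_1|/U$ on $I$. By \eqref{eq:BW}, this function exceeds half of its maximum on an interval of length $\gg g^{-2}$, so the density is $O(g^2)$. A union bound now gives $O(g\cdot g\cdot g^{-5}\cdot g^2)$.
\end{proof}

\begin{lemma}\label{lem:value at 1}
In the critical case, assume \eqref{eq:condition}. Then $\PP(|h(1)|\leq B)\to0$ for each fixed $B$.
\end{lemma}
\begin{proof}
We first show that for $\varepsilon>0$,
\begin{equation}\label{eq:tight}
\PP(|h(1)|\leq\varepsilon)\ll\varepsilon+o(1).
\end{equation}
We may assume that $h$ is regular and squarefree with $h(1)\neq0$. Let $y_+=e^{\tau_+}$ be its least root above $1$, and let $y_-=e^{\tau_-}$ be its greatest root below $1$, if there is one. Put $k_\pm=|h'(y_\pm)|y_\pm^{-s/2}$. We claim that
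\begin{equation}\label{eq:neighbor}
|\tau_\pm|k_\pm\ll|h(1)|\quad\text{for at least one sign.}
\end{equation}
If there is no $y_-$, this follows from $|h'(y_+)|\leq|h(1)|/(y_+-1)$. Otherwise, note that $\log|e^\tau-y_i|$ is concave in $\tau$ on each side of $\log y_i$. Hence the function
\[
\frac{|e^\tau-y_-|\,|e^\tau-y_+|\,e^{s\tau/2}}{|h(e^\tau)|}
\]
is log-convex, and so convex, on $[\tau_-,\tau_+]$. Comparing its value at $0$ with its values at $\tau_\pm$ gives $|\tau_-\tau_+|/|h(1)|\ll\tau_+/k_-+|\tau_-|/k_+$, which proves \eqref{eq:neighbor}.

Next, if $k$ is positive and log-concave on an interval with left endpoint $0$, then
\begin{equation}\label{eq:logconcave}
\int_{\tau k(\tau)\leq\varepsilon}k(\tau)\,d\tau\leq(e+1)\varepsilon.
\end{equation}
Indeed, $\tau k(\tau)$ is unimodal. If it is increasing at $\tau_0$, then $k\leq ek(\tau_0)$ on $(0,\tau_0)$. If it is decreasing at $\tau_0$, then $k(\tau)\leq k(\tau_0)e^{1-\tau/\tau_0}$ for $\tau>\tau_0$. The corresponding integrals are at most $e\tau_0k(\tau_0)$ and $\tau_0k(\tau_0)$.

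Now write $h=(y-y_\pm)h_1$, so that $dh=|h_1(y_\pm)|\,dy_\pm\,dh_1$. For fixed $h_1$, apply \eqref{eq:logconcave} to $k(\tau)=|h_1(e^{\pm\tau})|e^{\mp s\tau/2}$, up to its first zero or the end of $I$. By \eqref{eq:neighbor}, the probability in \eqref{eq:tight} is $\ll\varepsilon Z_{g-1}(s)/Z_g(s)+o(1)$. By Lemma~\ref{lem:ensemble}(d), $Z_g(s)/Z_{g-1}(s)\asymp q^{(g-s)/2}/\sqrt g$, which is $\gg1$ by \eqref{eq:condition}. This proves \eqref{eq:tight}.

It remains to show that $\log|h(1)|$ lies in a given bounded interval with probability $o(1)$. Let $\theta_*\leq\pi/6$ be the angle of $y=1$, and let $\eta>0$ be small. Choose a smooth odd $\varphi$ whose restriction to $[0,\pi]$ is a bump function, rising from $0$ to $1$ on $[\theta_*+\eta,\theta_*+2\eta]$ and falling back to $0$ on $[1,2]$, with $\|\varphi\|_{1/2}^2\ll\log(1/\eta)$. For $v=\varphi/\rho$, we have
\[
X_v\log|h(1)|=\frac N{2\pi}\int_0^\pi\varphi\,\partial_\theta\log|y-1|\,d\theta+O_\eta(W),
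\]
and the integral is $\gg\log(1/\eta)$. By \eqref{eq:loop} and Lemma~\ref{lem:ensemble}, $\limsup_g\EE|\dv X_v|/N\ll\|\varphi\|_{1/2}$. Apply \eqref{eq:parts} to $\Psi(\log|h(1)|)$, where $\Psi$ is smooth, nondecreasing and constant near $\pm\infty$. We get
\[
\limsup_{g\to\infty}\EE\,\Psi'(\log|h(1)|)\ll_\Psi(\log(1/\eta))^{-1/2}.
\]
Now let $\eta\to0$.
\end{proof}

\section{A fine sublattice}

For the rest of the paper we work in range (A) or (B). Put $J=K$ in the critical case and $J=0$ otherwise, and let
\[
\cL=\{u\in\ZZ[y]:\ \deg u<g-K,\ \ y(y-1)^J\mid u\}.
\]
To find small elements of $\cL\otimes\RR$, put $\alpha=\sqrt qe^{i\theta}$, so that $y=|\alpha-1|^2$. For integers $0\leq j\leq d$, define
\[
R_{d,j}=y^{-j}\bigl(\alpha^{d-2j}(\alpha-1)^{2j}+\bar\alpha^{d-2j}(\bar\alpha-1)^{2j}\bigr).
\]
For $q=2$, the polynomials $y^nR_{2n+k,n}$ agree up to sign with the polynomials $g_{n,k}$ of \cite{kedlaya}. Using $\bar\alpha=q/\alpha$, we see that $R_{d,j}$ is a real Laurent polynomial in $y$ with exponents in $[-j,d-j]$, and that its top coefficient has absolute value at least $1$. Setting $\alpha=q$ shows that for $j>0$, its bottom coefficient is $q^{d-2j}(q-1)^{2j}$. On $I$ we have $|R_{d,j}|\leq2q^{d/2-j}$.

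\begin{lemma}\label{lem:fine}
Every element of $\cL\otimes\RR$ is congruent modulo $\cL$ to some $u$ with $\|u\|\leq e^{-cK}$.
\end{lemma}
\begin{proof}
Put $j_0=\max\{0,\lfloor s/2-L\rfloor\}$ and $n_0=g-K-2-j_0$, so that $n_0-j_0=g-s-K+O(L)$. Division by $y^{j_0+1}$ identifies $\cL$ with the integer Laurent polynomials having exponents in $[-j_0,n_0]$ and vanishing to order at least $J$ at $1$. It turns $\|\cdot\|$ into $q^{-(g-s)/2}\max_I|\cdot|$, up to a factor $e^{O(L)}$.

We round one coefficient at a time, by subtracting a bounded multiple of a Laurent polynomial which does not disturb the coefficients already rounded. It suffices to do this with Laurent polynomials bounded on $I$ by $q^{(g-s)/2}e^{-cK}$. Both $2q^{(n_0-j_0)/2}$ and $e^{-cK}$ are bounds of this form.

In range (A), we have $n_0\geq j_0$. First use $R_{d,j_0}$ for $d=j_0+n_0,\dots,2j_0+1$ to round the coefficients above $y^{j_0}$. Then, for $j=j_0,\dots,1$, use $R_{2j,j}$ and $R_{2j-1,j}$ to round the coefficients of $y^j$ and $y^{-j}$. Finish with the constant term. All of these polynomials are bounded by $2q^{(n_0-j_0)/2}$.

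In range (B) with $q\geq5$, round from the top down. Use $R_{d,j_0}$ for $j_0\leq d\leq j_0+n_0$, which obeys the same bound, and then $y^{d-j_0}R_{d,d}$ for $0\leq d<j_0$. Since $a>1$, the latter is bounded by $2a^{d-j_0}q^{-d/2}\leq e^{-cg}$.

In the critical case, our lattice is $(1-1/y)^K$ times the lattice of all integer Laurent polynomials with exponents in $[-j_1,n_0]$, where $j_1=j_0-K$. Round the coefficients of positive degree in the cofactor using $(1-1/y)^KR_{d,j_1}$ for $j_1<d\leq j_1+n_0$. By \eqref{eq:contraction}, these are bounded by $\vartheta^Kq^{(g-s)/2}e^{O(L)}$. The remaining lattice has the basis $(1-1/y)^k$ for $K\leq k\leq j_0$, whose members are bounded by $\vartheta^K$.
\end{proof}

\section{Moving the roots}

Let $\omega_j=h^{(j)}(1)/j!$. The common level sets of $e_0,\dots,e_K,\omega_0,\dots,\omega_{J-1}$ on the monic polynomials with $(-1)^gh(0)>0$ are the cosets of $\cL\otimes\RR$. The polynomials $y$ and $(y-1)^J$ generate the unit ideal of $\ZZ[y]$. Hence a level set with $e_0=0$ contains integer polynomials exactly when its other coordinates are integers. Moreover, $dh$ is $|h(0)|$ times the product of Lebesgue measure in these coordinates with the measure on the level sets for which $\cL$ has covolume $1$.

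Fix an integer $k_0\geq0$. We list the coordinates as $Y_0,\dots,Y_{K+J}$, starting with $e_0,\dots,e_{k_0}$. Outside the critical case we continue with $e_{k_0+1},\dots,e_K$. In the critical case we continue with
\[
\omega_0,\ e_{k_0+1},\ \omega_1,\ e_{k_0+2},\ \dots,\ \omega_{K-1},
\]
omitting the $e_k$ with $k>K$.

If each root $z_i$ moves with velocity $v(z_i)$, then each coordinate changes at the rate $\sum_i\psi(z_i)v(z_i)$ for a certain rational function $\psi$. For $e_0$, $e_k$ and $\omega_{j-1}$, this function is respectively
\begin{equation}\label{eq:rates}
y^{-1},\qquad \pm y^{k-1}+(\text{a polynomial of lower degree}),\qquad \sum_{l=1}^j\omega_{j-l}(y-1)^{-l}.
\end{equation}
For $k\leq K$ and $j\leq J$, let $\cV_{k,j}$ be the real span of $y^{-1},1,\dots,y^{k-1},(y-1)^{-1},\dots,(y-1)^{-j}$.

Let $I'$ be $[1+\eta,b-\eta]$ in the critical case and $[a+\eta,b-\eta]$ otherwise, and write $|\psi|_{I'}=\max_{I'}|\psi|$. Fix a smooth function $\chi\geq0$ on $\RR$ which is positive exactly on the interior of $I'$. For regular $h$, define a real symmetric form on $\cV_{k,j}$ by
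\[
(\psi_1,\psi_2)_h=\sum_i\chi(\re z_i)\,\psi_1(z_i)\overline{\psi_2(z_i)}.
\]

\begin{lemma}\label{lem:rational}
We can choose $\eta>0$ and $\vartheta_1<1$, depending only on $q$, so that the following hold for $\psi\in\cV_{k,j}$ and each fixed $\gamma>0$.
\begin{enumerate}
\item[(a)] On a complex neighborhood of $I'$ depending only on $\gamma$, the derivatives of $\psi$ of any fixed order are $O(e^{\gamma(k+j)}|\psi|_{I'})$.
\item[(b)] If $j\leq k$, the coefficient of $y^{k-1}$ in $\psi$ is $O(\vartheta_1^k|\psi|_{I'})$. If $j\geq1$ and $k\leq j+k_0$, the coefficient of $(y-1)^{-j}$ is $O_{k_0}(\vartheta_1^j|\psi|_{I'})$.
\item[(c)] We have $|\psi|_{I'}^2\ll e^{\gamma(k+j)}(\psi,\psi)_h/g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the Green function of the complement of $I'$. By the maximum principle,
\[
\log|\psi(z)|\leq\log|\psi|_{I'}+\max\{k-1,0\}\,\mathcal G(z,\infty)+\mathcal G(z,0)+j\,\mathcal G(z,1).
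\]
This and Cauchy's estimate give (a). For (b), let $z\to\infty$ or $z\to1$. As $\eta\to0$, the capacity $|I'|/4$ tends to a limit greater than $1$. In the critical case, we also have $\mathcal G(1,\infty)\to0$ and $\lim_{z\to1}(\mathcal G(z,1)+\log|z-1|)\to-\infty$. So (b) holds for small $\eta$.

For (c), recall the Remez inequality \cite[\S 5.1]{borwein-erdelyi}: a polynomial of degree $n$ which is bounded by $1$ on all but a proportion $\delta\leq1/2$ of an interval is bounded by $e^{O(n\sqrt\delta)}$ on the whole interval. Apply it to $y(y-1)^j\psi$ on a subinterval of $I'$ containing a maximum of $|\psi|$. We choose the length of this subinterval in terms of $\gamma$ so that $y(y-1)^j$ varies on it by a factor $O(e^{\gamma j/4})$. It follows that
\[
|\psi|\geq ce^{-\gamma(k+j)/2}|\psi|_{I'}
\]
on a subset of $I'$ of measure $\gg1$, which is a union of $O(K)$ intervals. Remove small fixed neighborhoods of the endpoints of $I'$, and all points within $g^{-2}$ of a zero of $\psi$. By Lemma~\ref{lem:regular}(c), there are $\gg g$ roots $z_i$ projecting to what remains. For these, $\chi(\re z_i)\gg1$ and $|\psi(z_i)|\asymp|\psi(\re z_i)|$.
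\end{proof}

\begin{lemma}\label{lem:fields}
On the squarefree regular polynomials, with $\omega_0\neq0$ in the critical case, there are smooth vector fields $X_0,\dots,X_{K+J}$ such that $X_nY_l=\delta_{nl}$ for $l\leq\max\{n,k_0\}$. The field $X_n$ moves each root $z_i$ of $h$ with velocity $v(z_i)$, where $v=v_{n,h}$ is a smooth function on $\{\dist(z,I)\leq g^{-4}\}$ which commutes with conjugation and vanishes for $\re z\notin I'$. We have
\[
\|v\|_{C^1}\leq\sigma_n/g,\qquad |\dv X_n|\leq\begin{cases}\sigma_n(1+W)&(h\in\Omega_g),\\ \sigma_nL&(\text{in general}),\end{cases}
\]
where the divergence is taken with respect to $\Pi$ and, for some $\vartheta_2<1$ depending only on $q$,
\[
\sigma_n=\begin{cases}O_{k_0}(1)&(n\leq k_0),\\ O(\vartheta_2^k)&(Y_n=e_k,\ k>k_0),\\ O_{k_0}(\vartheta_2^j/|\omega_0|)&(Y_n=\omega_j).\end{cases}
\]
\end{lemma}
\begin{proof}
The functions \eqref{eq:rates} attached to the $Y_l$ with $l\leq\max\{n,k_0\}$ form a basis of some $\cV_{k,j}$. Let $\ell$ be the member of the dual basis corresponding to $Y_n$. For $n>k_0$, it is either $\pm$ the coefficient of $y^{k-1}$, with $j\leq k$, or $1/\omega_0$ times the coefficient of $(y-1)^{-j}$, with $k\leq j+k_0$. Its norm $\|\ell\|$ with respect to $|\cdot|_{I'}$ is then bounded by Lemma~\ref{lem:rational}(b). For $n\leq k_0$ this norm is $O_{k_0}(1)$.

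Define $\psi_0\in\cV_{k,j}$ by $(\psi,\psi_0)_h=\ell(\psi)$, and put $v(z)=\chi(\re z)\overline{\psi_0(z)}$. Then $X_nY_l=\delta_{nl}$ as required. By Lemma~\ref{lem:rational}(a) and (c), the derivatives of $v$ of any fixed order are $\ll e^{O(\gamma(k+j))}\|\ell\|/g$. For $\gamma$ small, this has the stated size.

Differentiating the equation defining $\psi_0$ with respect to one root, and using (a) and (c) again, shows that the derivative of $\psi_0$ is $\ll e^{O(\gamma(k+j))}\|\ell\|/g^2$. So the dependence of $v$ on $h$ makes an acceptable contribution to the divergence, and we may treat $v$ as fixed. On $\Omega_g$, the field is then smooth in the angles, since $v$ vanishes near $a$ and $b$. By \eqref{eq:loop} and $W\ll g$, its divergence is $\ll g\|v\|_{C^{40}}(1+W)$.

In general, $dh$ is a constant times $\prod_{i<l}|z_i-z_l|$ times Lebesgue measure on the real roots and the roots in the upper half plane. The divergence for fixed $v$ is therefore
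\[
\re\Bigl(\sum_{i<l}\frac{v(z_i)-v(z_l)}{z_i-z_l}-\frac s2\sum_i\frac{v(z_i)}{z_i}\Bigr)+O(g\|v\|_{C^1}).
\]
Replace the roots by their projections. A pair at distance at least $g^{-2}$ changes its term by $O(g^{-2}\|v\|_{C^1})$. By Lemma~\ref{lem:regular}(a) there are $O(gL)$ other pairs, and each changes its term by $O(\|v\|_{C^1})$. Since $W\ll L$, the general bound follows from the bound on $\Omega_g$.
\end{proof}

We now use these fields to replace sums over the coordinates by integrals. To allow for congruence conditions, fix an integer $d\geq1$ and, in the critical case, a residue class modulo $d$ for each of $\omega_0,\dots,\omega_{d-1}$. Put $d_n=d$ if $Y_n$ is one of these coordinates, and $d_n=1$ otherwise. Call a level set \emph{allowed} if $e_0=0$, the other $Y_n$ are integers in the chosen classes, and, in the critical case, $\omega_0\neq0$. Let $\fm$ be the sum of the Lebesgue measures on the allowed level sets, each normalized so that $\cL$ has covolume $\prod d_n$. It does not depend on $k_0$. Polynomials with a multiple root form an $\fm$-null set, since a general member of the pencil $h+\tau y(y-1)^J$ is squarefree.

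\begin{lemma}\label{lem:comparison}
Fix $\kappa>0$. Let $\cR$ be the set of $\kappa$-regular $h\in\Omega_g$, and let $\cR'$ be the subset on which $a,y_1,\dots,y_g,b$ are at mutual distance at least $g^{-6}$. Then $\fm(\cR)\ll M(g,m)$. If \eqref{eq:condition} holds, then $\fm(\cR)\sim\fm(\cR')\sim M(g,m)$.
\end{lemma}
\begin{proof}
Fix $0<\delta\leq1$. For $h$ regular and squarefree in an allowed level set and $\tau\in[0,1)^{K+J+1}$, define $\Phi(h,\tau)$ by applying to $h$ the flows of $X_{K+J},\dots,X_0$, in this order. For $n>k_0$ we flow for time $d_n\tau_n$, except that for $Y_n=\omega_0$ we give this time the sign of $\omega_0$. For $n\leq k_0$ we flow for time $\delta\tau_n$.

The sum of the $\sigma_n$, weighted by the lengths of these times, is $O(\sigma)$, where
\[
\sigma=\vartheta_2^{k_0}+C_{k_0}(\delta+1/|\omega_0(h)|)
\]
for some constant $C_{k_0}$. Here and below, terms and conditions involving $\omega_0$ are to be omitted outside the critical case. Along the flows, $D$ and $W$ change by $O(\sigma)$ and the roots move by $O(\sigma/g)$. The distances from a root to the other roots, to $a$ and $b$, and to $I$ change by factors $1+O(\sigma/g)$. So the flows exist for the required times and preserve $\Omega_g$. In the critical case, the flows with $n\leq k_0$ change $\log|\omega_0|$ by $O(\sigma)$, as $v$ vanishes near $1$.

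The image of $\Phi$ lies in the set
\[
\mathcal C=\{e_0\in[0,\delta),\ e_n\in\ZZ+[0,\delta)\text{ for }1\leq n\leq k_0\}.
\]
Given a point of the image, we read off $\tau_0$ from $Y_0$ and undo the flow of $X_0$, then read off $\tau_1$ from $Y_1$ and undo the flow of $X_1$, and so on. Thus $\Phi$ is injective. The same procedure gives a preimage for every squarefree regular member of $\mathcal C\cap\Omega_g$ with $|\omega_0|$ sufficiently large.

The flow of $X_n$ permutes the level sets of $(Y_0,\dots,Y_{\max\{n,k_0\}})$, translating $Y_n$, and it multiplies the measures induced on them by $\Pi$ by $\exp\int\dv X_n$. We apply Fubini's theorem once for each $n$. Writing $\Phi(\mathcal A)$ for the image of $\mathcal A\times[0,1)^{K+J+1}$, we find that for measurable $\mathcal A\subseteq\cR$,
\begin{equation}\label{eq:transport}
\frac{\Pi(\Phi(\mathcal A))}{m\,\delta^{k_0+1}}=\int_{\mathcal A}\exp\bigl(O(\sigma(1+\sigma+W))\bigr)\,d\fm.
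\end{equation}
For sets of regular polynomials not contained in $\Omega_g$, the same holds with integrand $e^{O(\sigma L)}$.

First take $k_0=0$ and $\delta=1$, so that $\sigma=O(1)$. Apply \eqref{eq:transport} with the weight $e^{C'W}$ inserted, for large $C'$. By Cauchy--Schwarz and Lemma~\ref{lem:ensemble}(b), for each fixed $C$,
\begin{equation}\label{eq:domination}
\int_{\mathcal A}e^{CW}\,d\fm\ll\frac Zm\,\PP(\Phi(\mathcal A))^{1/2}.
\end{equation}
Since $Z/m\asymp M(g,m)$, this proves the upper bound. Now assume \eqref{eq:condition}. By \eqref{eq:domination} and Lemmas~\ref{lem:separation} and~\ref{lem:value at 1}, the sets $\cR\setminus\cR'$ and $\cR\cap\{|\omega_0|\leq B\}$ have $\fm$-measure $o(Z/m)$ for each fixed $B$.

Next fix $k_0$ large, then $\delta$ small and $B$ large, and take $\mathcal A=\cR\cap\{|\omega_0|>B\}$. By Lemmas~\ref{lem:ensemble}(a) and~\ref{lem:value at 1}, $\PP(\mathcal C\setminus\Phi(\mathcal A))\to0$. The integrand in \eqref{eq:transport} is $1+O(\sigma e^{CW})$, so by \eqref{eq:domination},
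\[
\frac mZ\,\fm(\cR)=\frac{\PP(\mathcal C)}{\delta^{k_0+1}}+O\bigl(\vartheta_2^{k_0}+C_{k_0}(\delta+1/B)\bigr)+o(1).
\]
By compactness we may assume that $t$ and $s\bmod1$ converge. Let $g\to\infty$ and apply Lemma~\ref{lem:ensemble}(c); then let $B\to\infty$ and $\delta\to0$. The first term on the right tends to $\sum_{\mathbf j}\gamma_{k_0}(0,\mathbf j)$. Finally let $k_0\to\infty$, and use Lemmas~\ref{lem:theta} and~\ref{lem:ensemble}(d).
\end{proof}

\section{Counting Weil polynomials}

It remains to compare $\fm$ with the number of lattice points in the allowed level sets. For the upper bound, we must control the cells of $\cL$ which cross the boundary of $\Omega_g$.

\begin{lemma}\label{lem:boundary}
Fix $c_0>0$. Let $h\in\Omega_g$ be $1$-regular, and let $u$ be a real polynomial of degree less than $g$ with $\|u\|\leq e^{-c_0K}$. Then $h+u$ is $2$-regular. If $a,y_1,\dots,y_g,b$ are at mutual distance at least $g^{-6}$, then $h+u$ is squarefree and lies in $\Omega_g$. The set of all sums $h+u$ which do not lie in $\Omega_g$ has $\fm$-measure $o(M(g,m))$.
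\end{lemma}
\begin{proof}
Consider the union of the discs of radius $g^{-7}$ about the roots of $h$. On its boundary, $|h|\geq Ue^{-O(L)}>|u|$ by Lemma~\ref{lem:regular}(b) with $A=8$ and by \eqref{eq:BW}. By Rouch\'e's theorem, $h$ and $h+u$ have equally many roots in each component. This proves the first two assertions.

Put $\tilde h=h+u$. If $z\notin I$ is a root of $\tilde h$, then $|h(z)|=|u(z)|$ and $|h'(z)|\leq g|h(z)|/\dist(z,I)$. Hence, by \eqref{eq:BW},
\begin{equation}\label{eq:bad root}
\dist(z,I)\,|\tilde h'(z)|\leq e^{-cK}U(z).
\end{equation}
The map $\Phi$ from the proof of Lemma~\ref{lem:comparison}, with $k_0=0$ and $\delta=1$, changes both sides of \eqref{eq:bad root} by bounded factors, and changes measures by a factor $e^{O(L)}$. So it suffices to show that $\Pi(\mathcal B)\leq e^{-cK}Z$, where $\mathcal B$ is the set of regular $\tilde h\notin\Omega_g$ all of whose roots outside $I$ satisfy \eqref{eq:bad root}.

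Suppose that $\tilde h\in\mathcal B$ has exactly $k\geq1$ roots $z_1,\dots,z_k$ outside $I$. Let $\Delta^*$ be obtained from $\Delta(\tilde h)=\prod_{i<l}|z_i-z_l|$ by adding $g^{-3}$ to each factor involving one of these roots. By Lemma~\ref{lem:regular}(b) and \eqref{eq:bad root}, for $i\leq k$ we have
\[
\prod_{l\neq i}\frac{|z_i-z_l|}{|z_i-z_l|+g^{-3}}\leq\min\Bigl\{1,\frac{e^{-cK}}{\dist(z_i,I)}\Bigr\}\leq\frac{e^{-cK/2}}{\dist(z_i,I)^{1/2}}.
\]
Each pair occurs in at most two of these products, so
\[
\Delta(\tilde h)\leq\Delta^*e^{-cKk}\prod_{i\leq k}\dist(z_i,I)^{-1/4}.
\]

Now replace $z_1,\dots,z_k$ by independent uniformly random points $w_i\in I$ with $|w_i-z_i|\leq g^{-3}$, to get a polynomial $h_w\in\Omega_g$. Compare the factors of $\Delta(h_w)$ with those of $\Delta^*$. For a pair of roots at distance at least $g^{-2}$, the ratio is $1+O(1/g)$. For each of the $O(kg^{11/20})$ closer pairs affected, the logarithm of the ratio has mean $O(\log g)$. The weight $e^{-se_0/2}$ changes by a factor $e^{O(k)}$. By Jensen's inequality,
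\[
\Delta^*e^{-se_0(\tilde h)/2}\leq e^{O(kL)}\int_{I^k}\Delta(h_w)e^{-se_0(h_w)/2}\,dw.
\]
Integrating the right side over the $g-k$ ordered roots in $I$ gives at most $e^{O(kL)}g^kZ$. The integral of $\dist(z,I)^{-1/4}$ over a real root near $I$ is bounded, as is that of $\dist(z,I)^{-1/2}$ over a conjugate pair. Summing over $k$ and over the number of conjugate pairs gives
\[
\Pi(\mathcal B)\leq Z\sum_{k\geq1}e^{-k(cK-O(L))}\leq e^{-cK}Z.\qedhere
\]
\end{proof}

Let $\cX$ be the set of squarefree integer polynomials $h\in\Omega_g$ of order $m$, with $h(1)\neq0$ in the critical case.

\begin{lemma}\label{lem:count}
We have $\#\cX\ll M(g,m)$, and all but $o(M(g,m))$ members of $\cX$ are $1$-regular. Suppose that \eqref{eq:condition} holds, and let $\fa$ be a fixed ideal of finite index in $\ZZ[y]$ modulo which $y$ is invertible. Then each residue class modulo $\fa$ contains
\[
(1+o(1))\,M(g,m)/[\ZZ[y]:\fa]
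\]
members of $\cX$.
\end{lemma}
\begin{proof}
The statement about regularity follows from Lemma~\ref{lem:rough}, \eqref{eq:D and E} and \eqref{eq:log M}.

Outside the critical case, put $\fa'=\fa$. In the critical case, $y-1$ is either invertible or nilpotent in each local factor of $\ZZ[y]/\fa$. After shrinking $\fa$, we may therefore assume that $\fa=\fa'\cap(d,(y-1)^d)$ with $y(y-1)$ invertible modulo $\fa'$. In both cases $\cL$ surjects onto $\ZZ[y]/\fa'$ for large $g$. So, for a suitable choice of the classes defining $\fm$, the monic integer polynomials with $(-1)^gh(0)=m$ in our residue class (with $\omega_0\neq0$ in the critical case) form one coset of $\cL\cap\fa'$ in each allowed level set.

By Lemma~\ref{lem:fine}, $\cL\cap\fa'$ has a fundamental domain consisting of polynomials with $\|u\|\leq e^{-cK}$. Its translates by these integer polynomials tile the allowed level sets, and each has $\fm$-measure $[\ZZ[y]:\fa]$. By Lemma~\ref{lem:boundary}, the tiles of the $1$-regular members of $\cX$ lie in $\cR$ (for $\kappa=2$), apart from a set of measure $o(M(g,m))$. By the same lemma, every tile which meets $\cR'$ (for $\kappa=1$) belongs to a member of $\cX$. Now apply Lemma~\ref{lem:comparison}.
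\end{proof}

\begin{lemma}\label{lem:irreducible}
Let $g,m$ be as in Theorem~\ref{thm:dimension}. Use range (A) if $s\leq g-K+1$, and range (B) otherwise. Then \eqref{eq:condition} holds, $Q\gg Kg$, and $\cX$ has $o(M(g,m))$ reducible members.
\end{lemma}
\begin{proof}
Since $m=(q-1)^ge^{\lambda(g-s)}$, we have $s\geq0$ and \eqref{eq:condition} holds. Suppose that $h=h_1h_2\in\cX$, where $h_i$ is monic of degree $g_i\geq1$ and order $m_i$, with parameters $s_i$ and $Q_i$. Then $s=s_1+s_2$. Put
\[
B_i=\Lambda gg_i-\lambda ss_i=\Lambda(g-s)g_i+s\log m_i,\qquad\text{so that }B_1+B_2=4Q.
\]
In range (A), clearly $B_i\gg Kg_i$ and $Q\gg Kg$. In range (B), \eqref{eq:contraction} gives $1\leq|h_i(1)|\leq\vartheta^{g_i}m_i$, so $B_i\gg gg_i$, and also $Q\gg g^2$. Order the factors so that $B_1\leq B_2$. Since $B_i^2-16QQ_i=\Lambda\lambda(gs_i-sg_i)^2\geq0$, we have
\[
Q_1+Q_2\leq Q-\frac{B_1B_2}{8Q}\leq Q-\frac{B_1}4\leq Q-cKg_1.
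\]
There are $e^{O(g)}$ choices of $(g_1,m_1)$. By Lemma~\ref{lem:rough}, the factorizations with $g_1\geq\sqrt g$ therefore number at most $\exp(Q-cg^{7/6})$, which is $o(M(g,m))$.

If $g_1<\sqrt g$, then $s_1=O(g_1)$ and $(g_2,m_2)$ lies in the same range as $(g,m)$. There are $e^{O(g_1^2)}$ choices of $h_1$, and $Q_2=Q-B_1/2+O(g_1^2)$. By Lemma~\ref{lem:count} and \eqref{eq:log M}, the number of choices of $h_2$ for each $h_1$ is
\[
\ll M(g,m)\exp(-cKg_1+O(g_1^2+g_1\log g)).
\]
Summing over $h_1$ gives $o(M(g,m))$.
\end{proof}

\section{Counting abelian varieties}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
By Lemmas~\ref{lem:count} and~\ref{lem:irreducible}, there are $(1+o(1))M(g,m)$ irreducible integer polynomials $h\in\Omega_g$ of order $m$. They are equidistributed modulo each ideal $(p,x)^k$, where $x=q+1-y$, and hence equidistributed in $\ZZ_p[[x]]$. A root $x_i$ which is a $p$-adic unit gives roots of $f$ of valuations $0$ and $v_p(q)$. So $h$ has index $1$ if and only if it is admissible.

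By Krasner's lemma, admissibility is locally constant near any $G$ for which $T^{\deg G_0}G_0(T+q/T)$ is separable. This holds for almost all $G$: if $G$ is not constant modulo $p$, there are at most countably many $u\in\ZZ_p$ for which $G+u$ has a multiple zero in the open unit disc or a zero at $\pm2\sqrt q$. So the admissible set has boundary of measure zero, and the proportion of $h$ of index $1$ tends to $\delta_q$.

Any other simple class of dimension $g$ and order $m$ comes from a polynomial of index $j\geq2$, degree $g/j$ and order $m^{1/j}$. By Lemma~\ref{lem:rough}, there are at most $\exp(Q/4+O(g\log g))$ such classes. Since $Q\gg Kg$, this is $o(M(g,m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Write $g=g_0-d$. Then
\[
g-s=\frac{\beta d}{\lambda},\qquad Q=\frac{\beta g_0^2}4-\frac{\beta\Lambda}{4\lambda}d^2.
\]
For $|d|\leq g_0^{11/20}$ we are in range (B). Expanding \eqref{eq:log M} about $g=s=g_0$ gives
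\begin{equation}\label{eq:gaussian in d}
\log M(g,m)=\frac{\beta g_0^2}4+\frac{g_0}2\log\frac{C_q}{g_0}-\frac18\log g_0-\frac{\beta\Lambda}{4\lambda}d^2+\frac d2\log(c_qg_0)+O\Bigl(1+\frac{d^2}{g_0}\Bigr),
\end{equation}
where $C_q=4\pi e^{1-H(1/2)}(q-1)^{-3/2}$ and $c_q>0$ depends only on $q$. The quadratic polynomial in $d$ here is largest at $d_*=\lambda\log(c_qg_0)/(\beta\Lambda)$. Let $M_*$ be the expression on the right of the sign $\asymp$ in the theorem. By \eqref{eq:gaussian in d}, $M(g,m)\asymp M_*$ for $d=d_*+O(1)$, and $M(g,m)\ll M_*e^{-c(d-d_*)^2}$ throughout $|d|\leq g_0^{11/20}$.

By Lemma~\ref{lem:rough}, the irreducible polynomials of order $m$ whose degrees satisfy $|d|>g_0^{11/20}$ number $o(M_*)$. Applied to the orders $m^{1/j}$ and summed over all degrees, the same lemma shows that the classes of order $m$ and index $j\geq2$ number at most $\exp(\beta g_0^2/16+O(g_0\log g_0))=o(M_*)$.

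Now fix a large $C$. By the upper bound in Lemma~\ref{lem:count}, the remaining dimensions with $|d-d_*|>C$ contribute $O(M_*e^{-cC^2})$ to $S_q(m)$. For $|d-d_*|\leq C$, we have $m\asymp g^{\lambda/\Lambda}(q-1)^g$, so Theorem~\ref{thm:dimension} applies. Letting $C\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The preceding proof gives the statement about the dimension. In those dimensions $t\to1/2$, and almost all $h$ are regular by Lemma~\ref{lem:count}. This gives the limiting distribution $\rho_{1/2}\,d\theta/\pi$ of the angles.

For the other statements it suffices to work in the setting of Theorem~\ref{thm:dimension}, and with irreducible $h$ of degree $g$. The class of $h$ is ordinary if and only if $h$ is a unit in $\ZZ_p[[x]]$. The units are admissible and have measure $1-1/p$, which gives the ordinary proportion. Let $\pi_A$ be a root of $f$, and put $x_A=\pi_A+q/\pi_A$. As in \cite[\S 5]{vanbommel}, we obtain the last two properties from congruences. By Lemma~\ref{lem:count}, conditions at distinct auxiliary primes are asymptotically independent.

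By \cite[Theorem~1.1]{howe}, the class contains a principally polarized variety if $\QQ(\pi_A)/\QQ(x_A)$ is ramified at a finite prime. Let $\ell\nmid2q(q-1)$ be a prime modulo which $q$ is a square, and choose $x_\ell\in\ZZ$ with $x_\ell^2\equiv4q\pmod{\ell^2}$. Then $y$ is invertible modulo $(\ell^2,x-x_\ell)$. So with limiting probability $(\ell-1)/\ell^2$, the norm of $x_A-x_\ell$ is divisible by $\ell$ exactly once. In that event $x_A^2-4q$ has valuation $1$ at some prime of $\QQ(x_A)$, which therefore ramifies. The sum of these probabilities over $\ell$ diverges, so almost all classes contain a principally polarized variety.

By \cite[Proposition~3]{howe-zhu}, if the class is not geometrically simple, then either $f\in\ZZ[T^k]$ for some $k>1$, or $\QQ(\pi_A)$ contains a root of unity of some order $k>2$. In the first case $P_n=0$ for $k\nmid n$. If $h$ is regular, then $P_1=0$ forces $s=O(L)$, and so $Q\sim\Lambda g^2/4$. But the integers $q^{n/2}P_n$ for $n\leq g$ determine $h$, and there are only $\exp(\Lambda g^2/8+O(g\log g))$ choices for them. So this case is negligible.

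In the second case, $k$ divides $\ell-1$ for every odd prime $\ell$ modulo which $f$ has a simple root. For large $\ell$, there are $\ell/2+O(1)$ elements of $\FF_\ell$ of the form $\alpha+q/\alpha$ with $\alpha\in\FF_\ell\setminus\{0,1,q\}$ and $\alpha^2\neq q$. By Lemma~\ref{lem:count}, $h$ has a simple zero at each of these values of $x$ with limiting probability $(\ell-1)/\ell^2$, independently. So $f$ has a simple root modulo $\ell$ with limiting probability at least $1/3$. In the limiting product measure, this almost surely happens for some prime $\ell_0$, and then, for each divisor $k>2$ of $\ell_0-1$, for some prime $\ell\not\equiv1\pmod k$. Finitely many primes therefore exclude the second case with probability arbitrarily close to $1$.
\end{proof}

\end{document}
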